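\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\reals{\mathbb{R}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\def\AA{\mathbb{A}}
\def\DD{\mathbb{D}}
\def\one{\mathbf{1}}
\def\dom{\mathop{\rm dom}\nolimits}
\def\cl{\mathop{\rm cl}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Radner equilibria under convex trading costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article proves the existence of a competitive equilibrium in a continuous-time market with convex trading costs and bounds on short sales and debt. It allows for any finite number of agents and assets, state-dependent concave utilities, a general filtration, and proportional as well as superlinear costs. The equilibrium is weak: prices may depend on public randomization and, when the costs grow linearly, several rounds of trade may take place at one date. With superlinear costs the equilibrium runs in calendar time. For bounded payoffs the position limits can then be dropped and, for the usual price impact costs, the randomization can be exchanged for an arbitrarily small perturbation of the endowments.
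\end{abstract}

\section{Introduction}

This article studies markets in which each of finitely many agents maximizes an expected utility $EU(\beta_T,\varphi_T)$ over nonnegative adapted processes $(\beta,\varphi)$ of bounded variation that satisfy
\[
d\beta=-S\cdot d\varphi-c(d\varphi^a/dt)\,dt-c^\infty(d\varphi^s/d|\varphi^s|)\,d|\varphi^s|.
\]
Here $\beta$ is the agent's cash and $\varphi$ gives the holdings in $d$ assets, with absolutely continuous and singular parts $\varphi^a$ and $\varphi^s$. The function $c$ is a convex trading cost and $c^\infty$ is its recession function. Up to a shift of the origin, the nonnegativity constraint is a bound on short sales and debt, as in \cite{rad72}. The price process $S$ is unknown. It is an {\em equilibrium} price if the optimal holdings of the agents add up to the supply at all times.

For a given $S$, each agent faces a problem of singular stochastic control. Pennanen and Perkki\"o \cite{pp15} developed a conjugate duality between cost functionals of the above form and integral functionals of regular processes. They derived from it a maximum principle for singular control, and they name trading under transaction costs as their motivation. Their theory concerns one agent with given data. To say what trading costs do to prices, one has to solve the optimality conditions of all the agents together with the market clearing condition. The first question is whether this system has a solution.

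In finite economies, existence is classical; see \cite{rad72} for frictionless markets, \cite{pre96} for markets with costs and \cite{bd19} for computations on event trees. In continuous time, trading costs prevent efficient risk sharing, so the representative agent method of \cite{ar08} does not apply, and the existence results known to us concern special models. Trades are deterministic in \cite{vay98,wes18}. The equilibria constructed in \cite{bfhm18,gms21} are for mean-variance agents, with the volatility of the price given in advance. The closest result with an entirely endogenous price process is that of Herdegen, Muhle-Karbe and Possama\"i \cite{hmp21}. It requires quadratic costs and two mean-variance agents with nearly equal risk aversions. Even without costs, global results for incomplete markets, such as \cite{xz18,esx22}, rest on exponential utilities and a Markovian structure.

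Our main result, Theorem~\ref{thm:main}, gives an equilibrium without Markovian, parametric or smallness assumptions. It relaxes the classical notion in two ways. First, the agents may observe public signals that carry no information about the fundamentals. Second, if the costs grow only linearly, several rounds of trade at different prices may occur at one date. The second relaxation disappears under any superlinear cost, however small. For bounded payoffs and the usual price impact costs, Theorem~\ref{thm:impact} also removes the first one for a dense set of endowments. We do not know whether either relaxation is ever indispensable, and we prove nothing about uniqueness or about frictionless markets.

The proof passes to the limit in equilibria of finite economies. The obstacle is the payment $\int S\cdot d\varphi$. Prices and trades are both endogenous, and they may concentrate on the same vanishing time intervals. We therefore measure time by traded volume. On that clock the trading rates converge weakly, while the agents' marginal valuations, being ratios of supermartingales, converge in measure. The prices need not converge in measure. Instead, market clearing and the Fenchel inequality force every individual budget equation to hold in the limit.

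Several of the tools are borrowed. Public randomization is used to obtain equilibria in \cite{dgmm94} and, in mean field models, in \cite{cdl16,cffl25}. The compactness of supermartingales is from \cite{mz84}, and it is applied to backward equations in \cite{ber05}. Time stretching appears in \cite{kur91} and, for singular control, in \cite{br06}. Consecutive moves at one instant were introduced for games in \cite{ss89}. Closing a system by the equality case of the Fenchel inequality goes back to \cite{be76}.

\section{Trading costs}\label{sec:cost}

This section writes the cost functional in a form that is unaffected by changes of time. We denote the $\ell^1$-norm by $|\cdot|$ and use the terminology of \cite{roc70}.

A {\em cost function} is a sum $c(v)=\gamma_1(v^1)+\dots+\gamma_d(v^d)$ in which each $\gamma_j:\reals\to\reals_+$ is convex and vanishes at the origin and nowhere else. By convexity,
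\begin{equation}\label{eq:growth}
|v|\le d+c(v)/\lambda,\qquad\text{where }\lambda:=\min_j\min\{\gamma_j(1),\gamma_j(-1)\}>0.
\end{equation}
The conjugate $c^*$ is nonnegative. The set $D:=\cl\dom c^*$ is a product of closed intervals, and $c^\infty$ is its support function. We call $c$ {\em superlinear} if $D=\reals^d$.

The cost of trading $v$ units in time $\tau\ge0$ is
\[
\bar c(\tau,v):=\begin{cases}\tau c(v/\tau)&\text{if }\tau>0,\\ c^\infty(v)&\text{if }\tau=0.\end{cases}
\]
This function is sublinear and lower semicontinuous; see \cite[Section~8]{roc70}. With the convention $0\cdot\infty=0$, the Fenchel inequality reads
\begin{equation}\label{eq:fen}
y\cdot v\le\bar c(\tau,v)+\tau c^*(y)\qquad\forall y\in D.
\end{equation}
For $\tau>0$, equality means that $v/\tau\in\partial c^*(y)$. For $\tau=0$, it means that $v$ belongs to the normal cone $N_D(y)$.

Let $\vartheta$ be a continuous nondecreasing function and $\varphi$ a c\`adl\`ag function of bounded variation. For any measure $\nu$ dominating $d\vartheta$ and $d\varphi$, we put
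\[
\bar c(d\vartheta,d\varphi):=\bar c\Big(\frac{d\vartheta}{d\nu},\frac{d\varphi}{d\nu}\Big)d\nu=c\Big(\frac{d\varphi^a}{d\vartheta}\Big)d\vartheta+c^\infty\Big(\frac{d\varphi^s}{d|\varphi^s|}\Big)d|\varphi^s|,
\]
where the Lebesgue decomposition is taken with respect to $d\vartheta$. The total mass of this measure is the functional $J_c(d\varphi)$ of \cite{roc71,pp15}.

\section{Trading clocks}\label{sec:clock}

The fundamentals of the economy are described by a probability space $(\Omega,\F,P)$ and a filtration $(\F_t)_{t\in[0,T]}$ that satisfies the usual conditions. We assume that $L^1(\Omega,\F,P)$ is separable. Trading takes place on an extension of this space.

\begin{definition}\label{def:ext}
An {\em extension} consists of a probability space with a measure preserving map to $(\Omega,\F,P)$, a filtration $(\G_s)_{s\in[0,L]}$ satisfying the usual conditions, and a continuous nondecreasing adapted process $\vartheta$ with $\vartheta_0=0$ and $\vartheta_L=T$. It is required that, for every $\xi\in L^1(\Omega,\F,P)$, the c\`adl\`ag martingales $m_t=E[\xi\,|\,\F_t]$ and $\bar m_s=E[\xi\,|\,\G_s]$ satisfy almost surely
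\begin{equation}\label{eq:info}
\bar m_s\in\{m_{\vartheta_s-},m_{\vartheta_s}\}\quad\forall s,\qquad\bar m_L=m_T,
\end{equation}
where $m_{0-}:=m_0$. The extension is {\em in calendar time} if $L=T$ and $\vartheta_s=s$.
\end{definition}

One should think of $\vartheta_s$ as the date when the trading clock shows $s$. By \eqref{eq:info}, the agents then know all earlier news, possibly the news of that date, and nothing more about $\F$. Anything else in $\G_s$ is public randomization. For a Brownian filtration, \eqref{eq:info} is just $\bar m=m\circ\vartheta$. An interval on which $\vartheta$ is constant represents successive rounds of trade at one date, and each path has at most countably many such dates.

In calendar time, right-continuity turns \eqref{eq:info} into $\bar m=m$. This says that $\F_t\subseteq\G_t$ and that all $(\F_t)$-martingales remain martingales.

\begin{lemma}\label{lem:tc}
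Given an extension, let $\sigma_t:=\inf\{s\,|\,\vartheta_s>t\}\wedge L$. Then $(\G_{\sigma_t})_{t\in[0,T]}$ defines an extension in calendar time.
\end{lemma}

\begin{proof}
The $\sigma_t$ are stopping times, nondecreasing and right-continuous in $t$. If $t<T$ and $s\downarrow\sigma_t$, then $\vartheta_s>t$ and $\vartheta_s\to t$. Thus \eqref{eq:info} gives $\bar m_{\sigma_t}=m_t$. For $t=T$, we have $\sigma_T=L$.
\end{proof}

\section{Maximum principle in optimal investment}\label{sec:mp}

This section gives sufficient conditions for optimality in the problem of one agent. We write positions as $x=(\beta,\varphi)\in\reals\times\reals^d$.

A {\em utility integrand} is a function $U:\reals^{1+d}_+\times\Omega\to\reals$ that is $\F$-measurable in $\omega$ and concave, nondecreasing and continuously differentiable in $x$. We also require that $\partial U/\partial\beta>0$ and that
\[
E\sup_{|x|\le r}\big(|U(x)|+|\nabla U(x)|\big)<\infty\qquad\forall r>0.
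\]
An {\em agent} is a triple $(a,U,c)$ consisting of an initial position $a\in(0,\infty)^{1+d}$, a utility integrand and a cost function.

Fix an extension. A {\em price process} is an optional $\reals^d$-valued process $S$ with bounded paths. An adapted c\`adl\`ag process $X=(\beta,\varphi)$ of bounded variation is {\em self-financing} if $X_{0-}=a$ and
\begin{equation}\label{eq:sf}
d\beta=-S\cdot d\varphi-\bar c(d\vartheta,d\varphi).
\end{equation}
A {\em portfolio} is a nonnegative self-financing process. It is {\em optimal} if it maximizes $EU(X_L)$ among all portfolios. No integrability is asked of the competing portfolios.

Condition (a) below has the form of the maximum principle in \cite{pp15}. Because of the state constraint, the adjoint process is a supermartingale, as in the work on shadow prices in \cite{loe00,bckm13}.

\begin{theorem}\label{thm:mp}
A bounded portfolio $X$ is optimal if there is a nonnegative c\`adl\`ag supermartingale $Z=(Y,YM)$, with $Y>0$ and $M$ taking values in $\reals^d$, such that
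\begin{enumerate}
\item[(a)] $M-S\in D$ everywhere and, almost surely,
\begin{align*}
d\varphi^a/d\vartheta&\in\partial c^*(M-S)\quad d\vartheta\text{-a.e.},\\
d\varphi^s/d|\varphi^s|&\in N_D(M-S)\quad d|\varphi^s|\text{-a.e.},
\end{align*}
\item[(b)] $Z_L\ge E[\nabla U(X_L)\,|\,\G_L]$,
\item[(c)] $E\big[Z_0\cdot a+\int_{[0,L]}Z\cdot dX\big]\le E[\nabla U(X_L)\cdot X_L]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:sf} and the equality case of \eqref{eq:fen}, the two inclusions in (a) are equivalent to
\begin{equation}\label{eq:ham}
Z\cdot dX=Yc^*(M-S)\,d\vartheta.
\end{equation}
In particular, this measure is nonnegative. For any portfolio $X'$, \eqref{eq:fen} gives
\[
Z\cdot dX'=Y\big[(M-S)\cdot d\varphi'-\bar c(d\vartheta,d\varphi')\big]\le Z\cdot dX.
\]
Integration by parts then yields
\[
0\le Z_s\cdot X'_s\le Z_0\cdot a+\int_{[0,s]}Z\cdot dX+I_s,\qquad I_s:=\int_{(0,s]}X'_-\cdot dZ.
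\]
The integrand $X'_-$ is nonnegative and locally bounded, so $I$ is a local supermartingale. By (c), it has an integrable lower bound, so $EI_L\le0$ by Fatou's lemma. Using (b) and (c), we get
\[
E[\nabla U(X_L)\cdot X'_L]\le E[Z_L\cdot X'_L]\le E[\nabla U(X_L)\cdot X_L].
\]
Concavity of $U$ now gives $EU(X'_L)\le EU(X_L)$.
\end{proof}

We refer to $M$ as the agent's {\em valuation}. It is the marginal utility of the assets measured in units of cash.

\section{Existence of equilibria}\label{sec:eq}

An {\em economy} is a finite family of agents $(a^i,U_i,c_i)$, $i=1,\dots,N$. We denote its total resources by $\bar a=(\bar\beta,\bar\varphi):=\sum_ia^i$.

\begin{definition}\label{def:eq}
An {\em equilibrium} consists of an extension, a price process $S$ and an optimal portfolio $X^i=(\beta^i,\varphi^i)$ for each agent such that $\sum_i\varphi^i_s=\bar\varphi$ for all $s$.
\end{definition}

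By \eqref{eq:sf}, the total cash in an equilibrium decreases exactly by the costs paid. A classical Radner equilibrium is one whose extension is the original filtered space. The next theorem is the main result of the article, and its proof occupies the appendix.

\begin{theorem}\label{thm:main}
Every economy has an equilibrium. It can be chosen so that the portfolios have Lipschitz paths and each $X^i$ satisfies the conditions of Theorem~\ref{thm:mp} for some $Z^i=(Y^i,Y^iM^i)$.
\end{theorem}

The appendix proves somewhat more. Any sequence of equilibria of the approximating event trees has a subsequence that converges to such an equilibrium; see Proposition~\ref{prop:lim}.

Under proportional costs, the price is an explicit function of the valuations.

\begin{corollary}\label{cor:prop}
Assume that $c_i(v)=\sum_j\lambda^j|v^j|$ for all $i$, where $\lambda^j>0$. Then there is an equilibrium whose price is the semimartingale
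\[
S^j=\tfrac12\big(\max_iM^{ij}+\min_iM^{ij}\big).
\]
The valuations of asset $j$ differ by at most $2\lambda^j$. The asset is traded only when this bound is attained, and it then passes from agents with the lowest valuation to agents with the highest.
\end{corollary}

\begin{proof}
Take the equilibrium of Theorem~\ref{thm:main}. Condition (a) says that $|M^{ij}-S^j|\le\lambda^j$, with $M^{ij}=S^j+\lambda^j$ at purchases and $M^{ij}=S^j-\lambda^j$ at sales. The midpoint satisfies the same inequalities. By market clearing, there are both a buyer and a seller at $\sum_i|d\varphi^{ij}|$-almost every time, and there $S^j$ already equals the midpoint. Replacing $S$ by the midpoint thus affects neither \eqref{eq:sf} nor the conditions of Theorem~\ref{thm:mp}.

The paths of the strictly positive supermartingale $Y^i$ are bounded away from zero. Hence $M^i$ is a semimartingale, and so is the midpoint.
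\end{proof}

Superlinear costs rule out trading while the date stands still.

\begin{corollary}\label{cor:cal}
If all the cost functions are superlinear, there is an equilibrium in calendar time with absolutely continuous portfolios.
\end{corollary}

\begin{proof}
Take again the equilibrium of Theorem~\ref{thm:main}. Since $c_i^\infty=+\infty$ outside the origin, \eqref{eq:sf} implies that $dX^i=V^id\vartheta$ for some process $V^i$. Consider the processes $X^i_{\sigma_t}$, $Z^i_{\sigma_t}$ and $S_{\sigma_t}$ on the extension of Lemma~\ref{lem:tc}. The change of variables formula $\int f_s\,d\vartheta_s=\int f_{\sigma_t}dt$ shows that \eqref{eq:sf}, \eqref{eq:ham} and the value of $\int Z^i\cdot dX^i$ are preserved. The terminal values are unchanged. By optional sampling, $Z^i_{\sigma_t}$ is a supermartingale and $EZ^i_{\sigma_0}\le EZ^i_0$. Thus Theorem~\ref{thm:mp} applies.
\end{proof}

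\begin{example}
Let $U_i(\beta,\varphi)=\rho_iu_i(e_i+\beta+\varphi\cdot\delta)$, where $\rho_i>0$ is the density of the agent's beliefs, $e_i$ is a random endowment and $\delta\ge0$ is the vector of terminal dividends. Assume that $u_i$ is concave and continuously differentiable on $[b,\infty)$ with $u_i'>0$, that $e_i\ge b$ and that $\rho_i(1+|e_i|+|\delta|)$ is integrable. Then $U_i$ is a utility integrand. This covers exponential utilities and, for $b>0$, logarithmic and power utilities.
\end{example}

\begin{example}
Corollary~\ref{cor:cal} applies to the summands $\gamma(v)=\lambda|v|+\kappa|v|^p$ with $\lambda\ge0$, $\kappa>0$ and $p>1$. These combine a bid-ask spread with price impact. The control cost of Lehoczky and Shreve \cite{ls86}, which serves as an illustration in \cite{pp15}, is quadratic near the origin and linear at infinity. It is covered by Theorem~\ref{thm:main}.
\end{example}

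\section{Price impact without position limits}\label{sec:impact}

This section specializes to superlinear cost functions and utilities of the form
\[
U_i(\beta,\varphi)=u_i(e_i+\beta+\varphi\cdot\delta).
\]
Here $u_i:\reals\to\reals$ is concave and continuously differentiable with $u_i'>0$, and the random variables $e_i$ and $\delta\in\reals^d_+$ are bounded. The initial positions $a^i\in\reals^{1+d}$ are arbitrary. An {\em unconstrained equilibrium} is defined as in Definition~\ref{def:eq}, except that an agent may use any self-financing process that is bounded from below by some constant.

\begin{theorem}\label{thm:impact}
There is an unconstrained equilibrium in calendar time. Assume, in addition, that the summands of the cost functions are strictly convex and differentiable outside the origin. Then there are uniformly bounded endowments $e_i^n$, converging to $e_i$ in probability, such that each of the corresponding economies has an unconstrained equilibrium on the original filtered space.
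\end{theorem}

\subsection{Proof of Theorem~\ref{thm:impact}}

We use the finite economies of Section~\ref{sec:fin} and their notation.

For $M=(M^1,\dots,M^N)$ in the cube $[0,\|\delta\|_\infty]^{Nd}$, let $\Phi(M)$ be the set of those $(S,v^1,\dots,v^N)$ for which
\[
\sum_iv^i=0\qquad\text{and}\qquad M^i-S\in\partial c_i(v^i)\quad\forall i.
\]
These are the saddle points of $\sum_i[(M^i-S)\cdot v^i-c_i(v^i)]$. Since the $c_i$ are finite and superlinear, $\Phi$ has nonempty convex values. Its graph is closed. It is also bounded, because $\sum_ic_i(v^i)\le\sum_iM^i\cdot v^i$ on it.

Consider a finite economy. Given adapted prices and trading rates $(S_k,\Delta\varphi_k/h)$, form the corresponding plans $X^i$ and put
\[
g_i:=u_i'(e_i+\beta^i_n+\varphi^i_n\cdot\delta),\qquad M^i_k:=E[g_i\delta\,|\,\H_k]\big/E[g_i\,|\,\H_k].
\]
The valuations lie in the cube and depend continuously on the prices and rates. By Kakutani's theorem, there is a choice such that $(S_k,\Delta\varphi_k/h)\in\Phi(M_k)$ for all $k$. These are the market clearing conditions together with the first order conditions of the agents' concave problems without constraints. Since the range of $\Phi$ is bounded, there is a constant $R$, independent of the finite economy, such that $|X^i_k|\le R-1$.

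To prove the first claim, shift all positions by $R\one$, where $\one=(1,\dots,1)$. The above plans then form equilibria in the sense of Section~\ref{sec:fin}, with positions bounded from below by $\one$. Proposition~\ref{prop:lim} and the proof of Corollary~\ref{cor:cal} give an equilibrium in calendar time with the same lower bound.

Let $X'$ be self-financing for agent $i$ and bounded from below. By convexity of $\bar c_i$, the self-financing process with asset holdings $(1-\varepsilon)\varphi^i+\varepsilon\varphi'$ dominates $(1-\varepsilon)X^i+\varepsilon X'$. For small $\varepsilon>0$ it is therefore a portfolio. By concavity, $X'$ cannot be better than $X^i$.

For the second claim, we choose the finite $\sigma$-algebras by a backward discretization of conditional laws, in the spirit of \cite{hk84}. Let $\pi_{n+1}$ be a finitely valued random variable that approximates $(e_1,\dots,e_N,\delta)$ uniformly within $1/n$. For $k=n,\dots,0$, the conditional law of $(\pi_{k+1},\dots,\pi_{n+1})$ given $\F_{r_k}$ is a random point of a finite-dimensional simplex. Let $\pi_k$ be a finitely valued $\F_{r_k}$-measurable approximation of it within $1/n$, and put $\H_k:=\sigma(\pi_0,\dots,\pi_k)$.

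If $f$ is a function of $(\pi_0,\dots,\pi_{n+1})$, then $E[f\,|\,\F_{r_k}]$ is within $\|f\|_\infty/n$ of an $\H_k$-measurable variable. It is thus within $2\|f\|_\infty/n$ of $E[f\,|\,\H_k]$. Moreover, orthogonality of martingale increments gives, for any bounded $f$,
\[
\sum_{k=0}^n\int_{kh}^{(k+1)h}E\big(E[f\,|\,\F_t]-E[f\,|\,\F_{r_k}]\big)^2dt\le h\|f\|_\infty^2.
\]
Take the fixed point above for these $\sigma$-algebras. The variables $g_i$ are bounded and bounded away from zero, uniformly in $n$. By uniform continuity of $u_i'$ on bounded sets, $g_i$ and $g_i\delta$ are uniformly within $o(1)$ of functions of $(\pi_0,\dots,\pi_{n+1})$. Define
\[
\hat Z^i_t=(\hat Y^i_t,\hat Y^i_t\hat M^i_t):=E[g_i(1,\delta)\,|\,\F_t].
\]
Then the difference between $\hat M^i_t$ and $M^i_{\lfloor t/h\rfloor}$ tends to zero in $dt\times P$-measure as $n\to\infty$.

Apply a Borel selection of $\Phi$ to $\hat M_t$. This gives a bounded $(\F_t)$-optional price $\hat S$ and bounded self-financing processes $\hat X^i$ that clear the market.

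Under the additional assumption, the rates $v^i$ in $\Phi(M)$ are unique, and $S^j$ is unique whenever asset $j$ is traded. Thus $(v^i,S\cdot v^i)$ is a single-valued function of $M$ with a compact graph, so it is uniformly continuous. It follows that $\hat X^i_T-X^i_n\to0$ in probability. Put
\[
e_i^n:=e_i+(X^i_n-\hat X^i_T)\cdot(1,\delta).
\]
With these endowments, the gradient of the utility at $\hat X^i_T$ is exactly $g_i(1,\delta)$.

Now shift the positions by any large multiple of $\one$. Condition (a) of Theorem~\ref{thm:mp} holds by the definition of $\Phi$. Conditions (b) and (c) hold as equalities, the latter by integration by parts against the bounded martingale $\hat Z^i$. Since the shift is arbitrary, $\hat X^i$ is optimal among all self-financing processes that are bounded from below.\hfill$\Box$

\section{Appendix}

\subsection{Equilibria in finite economies}\label{sec:fin}

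Fix $n\ge1$ and put $h:=T/(n+1)$ and $r_k:=kT/n$, so that $r_k\in[kh,(k+1)h]$ for $k=0,\dots,n$. A {\em finite economy} is specified by finite $\sigma$-algebras $\H_0\subseteq\dots\subseteq\H_n$ with $\H_k\subseteq\F_{r_k}$. We ignore atoms of probability zero.

Given adapted prices $(S_k)_{k=0}^n$, a {\em plan} is an adapted sequence $X_k=(\beta_k,\varphi_k)$ with $X_{-1}=a$ and
\[
\Delta\beta_k=-S_k\cdot\Delta\varphi_k-\bar c(h,\Delta\varphi_k).
\]
A plan is determined by its trades $\Delta\varphi_k$, and each component of $X_k$ is a concave function of them. A plan is {\em optimal} if it is nonnegative and maximizes $EU(X_n)$ among nonnegative plans. An {\em equilibrium} consists of prices and optimal plans with $\sum_i\Delta\varphi^i_k=0$ for all $k$.

\begin{lemma}\label{lem:kkt}
Let $X$ be an optimal plan and $g:=\nabla U(X_n)$. There is a supermartingale $Z_k=(Y_k,Y_kM_k)$ such that $Z_k\ge E[g\,|\,\H_k]$,
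\begin{equation}\label{eq:foc}
M_k-S_k\in\partial c(\Delta\varphi_k/h),\qquad Z_k\cdot\Delta X_k=hY_kc^*(M_k-S_k)\ge0
\end{equation}
and
\begin{equation}\label{eq:cs}
E\Big[Z_0\cdot a+\sum_{k=0}^nZ_k\cdot\Delta X_k\Big]=E[g\cdot X_n].
\end{equation}
\end{lemma}

\begin{proof}
If $X'$ is a nonnegative plan, the plan obtained by mixing the trades of $X$ and $X'$ dominates $(1-\varepsilon)X+\varepsilon X'$. Differentiating at $\varepsilon=0$, we see that $X$ maximizes $E[g\cdot X'_n]$ subject to $X'\ge0$.

This is a finite-dimensional concave problem. The plan without trades satisfies the Slater condition because $a>0$. By the Kuhn--Tucker theorem, there are adapted $\eta_k\ge0$ with $\eta_k\cdot X_k=0$ such that $X$ maximizes
\[
E\Big[g\cdot X'_n+\sum_k\eta_k\cdot X'_k\Big]=E\Big[Z_0\cdot a+\sum_kZ_k\cdot\Delta X'_k\Big]
\]
over all plans, where $Z_k:=E[g+\sum_{l\ge k}\eta_l\,|\,\H_k]$. Taking $X'=X$ gives \eqref{eq:cs}. Since $Y_k>0$ and
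\[
Z_k\cdot\Delta X'_k=Y_k[(M_k-S_k)\cdot\Delta\varphi'_k-\bar c(h,\Delta\varphi'_k)],
\]
maximization on each atom gives \eqref{eq:foc}.
\end{proof}

Let $B:=\{x\,|\,0\le x\le\bar a+\one\}$ and let $\underline g>0$ be the minimum of $\partial U_i/\partial\beta$ over $B$ and over $i$. If the plan of agent $i$ ends in $B$, Lemma~\ref{lem:kkt} gives
\begin{equation}\label{eq:bounds}
E|Z^i_k|\le E|Z^i_0|\le C,\qquad Y^i_k\ge E[\underline g\,|\,\H_k].
\end{equation}
The constant $C$ depends neither on the prices nor on the finite economy.

\begin{lemma}\label{lem:fin}
Every finite economy has an equilibrium.
\end{lemma}

\begin{proof}
We follow the method of \cite{deb52}. Fix $K\ge\bar\beta$. Restrict the prices to $[-K,K]^d$ and impose on the agents the additional constraint $\varphi_k\le\bar\varphi+2\cdot\one$.

The feasible trades of an agent form a compact convex set whose graph, as a function of the prices, is closed. This mapping is also inner semicontinuous, since mixing with the plan without trades makes the cash constraints strict. The optimal trades thus define an upper semicontinuous mapping with nonempty compact convex values.

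Let an auctioneer choose $S_k$ on each atom so as to maximize $S_k\cdot z_k$, where $z_k:=\sum_i\Delta\varphi^i_k$. Kakutani's theorem gives a fixed point of the joint best response. There $S_k\cdot z_k=K|z_k|$, so
\[
0\le\sum_i\beta^i_l\le\bar\beta-K\sum_{k\le l}|z_k|\qquad\forall l.
\]
Hence $\sum_k|z_k|\le1$ and all the plans stay in $B$. The additional constraint is slack so, by concavity, the plans are optimal without it.

By \eqref{eq:bounds}, the valuations are bounded by a constant that depends on the $\sigma$-algebras but not on $K$. Choose $K$ larger than this constant. If $z^j_k>0$ on an atom, then $S^j_k=K$ and some agent buys asset $j$. By \eqref{eq:foc}, that agent has $M^{ij}_k\ge K$, which is impossible. The case $z^j_k<0$ is symmetric, so $z=0$.
\end{proof}

Two further estimates hold in any equilibrium of a finite economy. For each asset and atom, some agent has a nonnegative trade and some agent has a nonpositive one. By \eqref{eq:foc} and the monotonicity of subdifferentials,
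\begin{equation}\label{eq:price}
|S^j_k|\le\max_i|M^{ij}_k|+C',
\end{equation}
where $C'$ bounds the sets $\partial c_i(0)$. Next, the total costs paid cannot exceed $\bar\beta$. Applying \eqref{eq:growth} with a $\lambda$ common to all agents gives
\begin{equation}\label{eq:volume}
\sum_{k=0}^n\Big(h+\sum_i|\Delta\varphi^i_k|\Big)\le T+NdT+\bar\beta/\lambda=:L-1.
\end{equation}
This defines the length $L$ of the trading clock.

\subsection{A closed set of paths}

Fix bounded random variables $\xi_1,\xi_2,\dots$ that are dense in $L^1(\Omega,\F,P)$. Let $\DD$ be the space of c\`adl\`ag functions on $[0,L]$ that are left-continuous at $L$, with the topology of convergence in Lebesgue measure. Consider the tuples
\[
\Xi=(\vartheta,\Sigma,X^1,\dots,X^N,Z^1,\dots,Z^N,\bar m^1,\bar m^2,\dots,\Lambda).
\]
Here $\vartheta$, $\Sigma$ and $X^i=(\beta^i,\varphi^i)$ are continuous functions on $[0,L]$ with values in $\reals$, $\reals^d$ and $\reals^{1+d}$, and they carry the uniform topology. The components of $Z^i=(Y^i,Y^iM^i)$ and the $\bar m^l$ belong to $\DD$, and $\Lambda\ge1$ is a number. The path $\Sigma$ will play the role of $\int S\,d\vartheta$.

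Write $D_i:=\cl\dom c_i^*$. Let $\AA$ be the set of tuples that satisfy the following conditions, the last three for almost every $s$:
\begin{enumerate}
\item[(i)] $\vartheta$ is nondecreasing from $0$ to $T$, $\Sigma_0=0$, $X^i_0=a^i$, $0\le X^i\le\bar a$, $\sum_i\varphi^i=\bar\varphi$, $|\bar m^l|\le\|\xi_l\|_\infty$, and all the paths are constant on $[L-1,L]$;
\item[(ii)] $\vartheta$ and $X^i$ are $\Lambda$-Lipschitz, $|d\Sigma|\le\Lambda\,d\vartheta$, $Z^i\ge0$, $|Z^i|\le\Lambda$ and $Y^i\ge1/\Lambda$;
\item[(iii)] $\Gamma_s:=\bigcap_i(M^i_s-D_i)$ is nonempty;
\item[(iv)] $\sum_i[\dot\beta^i+\bar c_i(\dot\vartheta,\dot\varphi^i)]\le0$;
\item[(v)] $\dot\beta^i+M^i\cdot\dot\varphi^i\ge w\cdot(M^i\dot\vartheta-\dot\Sigma)-c_i(w)\dot\vartheta$ for all $i$ and all rational $w\in\reals^d$.
\end{enumerate}

\begin{lemma}\label{lem:closed}
The set $\AA$ is closed. The functionals $\int_0^LZ^i\cdot dX^i$ are continuous and nonnegative on it.
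\end{lemma}

\begin{proof}
Along a convergent sequence in $\AA$, the constants $\Lambda$ are bounded. Hence the derivatives of $(\vartheta,\Sigma,X)$ converge weakly$^*$ in $L^\infty[0,L]$, while $Z^i$ and $M^i$ converge in $L^1[0,L]$. Conditions (i) and (ii) clearly pass to the limit.

Since the $D_i$ are products of closed intervals, (iii) confines $M_s$ to a closed set. Condition (iv) confines the derivatives to a closed convex set. Condition (v) is linear in the derivatives, with strongly convergent coefficients. The same is true of $\int Z^i\cdot dX^i$, which is nonnegative by (v) with $w=0$.
\end{proof}

The definition of $\AA$ contains no individual budget equations. The next lemma recovers them, together with a price.

Since (iii) is a closed condition on $M_s$, right-continuity and (i) show that $\Gamma_s$ is nonempty for every $s$. Extend the paths as constants to negative times and define, componentwise and with $0/0:=0$,
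\[
\tilde S_s:=\limsup_{q\to\infty}\frac{\Sigma_s-\Sigma_{s-1/q}}{\vartheta_s-\vartheta_{s-1/q}},
\]
where $q$ runs through the integers. Let $S_s$ be the Euclidean projection of $\tilde S_s$ on the box $\Gamma_s$.

\begin{lemma}\label{lem:price}
For every $\Xi\in\AA$, the path $S$ is bounded, $M^i-S\in D_i$ everywhere, and each agent satisfies \eqref{eq:sf} and \eqref{eq:ham}.
\end{lemma}

\begin{proof}
Each component of $S_s$ is either that of $\tilde S_s$, which is bounded by $\Lambda$, or a finite endpoint of a side of $\Gamma_s$. This gives the boundedness. The inclusion holds by construction.

For almost every $s$ with $\dot\vartheta_s>0$, we have $\dot\Sigma=\tilde S\dot\vartheta$. Taking the supremum over $w$ in (v) then gives
\[
\dot\beta^i+M^i\cdot\dot\varphi^i\ge c_i^*(M^i-\tilde S)\dot\vartheta\qquad\forall i.
\]
In particular, $\tilde S_s\in\Gamma_s$, so $\tilde S_s=S_s$. Where $\dot\vartheta_s=0$, we use (v) with $w=0$. In both cases \eqref{eq:fen} yields
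\begin{equation}\label{eq:chain}
\dot\beta^i+M^i\cdot\dot\varphi^i\ge c_i^*(M^i-S)\dot\vartheta\ge(M^i-S)\cdot\dot\varphi^i-\bar c_i(\dot\vartheta,\dot\varphi^i).
\end{equation}
The difference between the two ends of \eqref{eq:chain} is $\dot\beta^i+S\cdot\dot\varphi^i+\bar c_i(\dot\vartheta,\dot\varphi^i)$. Since $\sum_i\dot\varphi^i=0$, condition (iv) says that the sum of these nonnegative differences is at most zero. Thus both inequalities in \eqref{eq:chain} are equalities for every $i$. This is \eqref{eq:sf} and \eqref{eq:ham}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We rely on two compactness results. The first is \cite[Theorem~4]{mz84}. It implies that a family of nonnegative c\`adl\`ag supermartingales with bounded initial expectations, or of uniformly bounded c\`adl\`ag martingales, has tight laws on $\DD$.

The second is Prokhorov's theorem for Young measures; see \cite{bal84} and \cite[Chapters~2 and~4]{crv04}. Let $\Xi^n$ be random variables on $\Omega$ with tight laws in a metrizable Suslin space $\AA$. Then there are a subsequence and a probability $\bar P$ on $\Omega\times\AA$, with first marginal $P$, such that
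\begin{equation}\label{eq:stable}
\bar Ef\le\liminf_nEf(\cdot,\Xi^n)
\end{equation}
for every jointly measurable $f\ge0$ that is lower semicontinuous on $\AA$. The subsequence is said to converge {\em stably}. It follows that $Ef(\cdot,\Xi^n)\to\bar Ef$ if $f$ is continuous on $\AA$ and $|f|$ is dominated by an integrable function of $\omega$.

Let $m^l_t:=E[\xi_l\,|\,\F_t]$. For each $n$, choose the $\sigma$-algebras $\H^n_k$ so that
\begin{equation}\label{eq:trees}
E\max_k\big|E[\xi_l\,|\,\H^n_k]-m^l_{r_k}\big|\le1/n\qquad\forall l\le n.
\end{equation}
This can be done by approximating the finitely many variables $m^l_{r_k}$ in $L^1$ by simple $\F_{r_k}$-measurable ones, and letting $\H^n_k$ be generated by the approximations up to step $k$.

Given an equilibrium of the $n$th finite economy, we {\em interpolate} it as follows. Let $s_0:=0$ and
\[
s_{k+1}:=s_k+h+\sum_i|\Delta\varphi^i_k|,\qquad k(s):=\max\{k\le n\,|\,s_k\le s\}.
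\]
By \eqref{eq:volume}, $s_{n+1}\le L-1$. On $[s_k,s_{k+1}]$, let $\vartheta$ run linearly from $kh$ to $(k+1)h$ and let $X^i$ run linearly from $X^i_{k-1}$ to $X^i_k$. After $s_{n+1}$, keep them constant. With $Z^i_k$ from Lemma~\ref{lem:kkt}, put
\[
Z^i_s:=Z^i_{k(s)},\qquad\bar m^l_s:=E[\xi_l\,|\,\H^n_{k(s)}],\qquad\Sigma_s:=\int_0^sS_{k(r)}\,d\vartheta_r.
\]
Here $k(s)$ is a stopping time, because $s_{k+1}$ is $\H^n_k$-measurable. The restrictions of all these paths to $[0,s]$ are $\H^n_{k(s)}$-measurable. Let $\Lambda$ be the smallest number in $[1,\infty)$ for which (ii) holds, and denote the resulting tuple by $\Xi^n$.

By \eqref{eq:foc}, we have almost everywhere
\begin{equation}\label{eq:interp}
\dot\beta^i=-S_{k(s)}\cdot\dot\varphi^i-\bar c_i(\dot\vartheta,\dot\varphi^i),\qquad\dot\beta^i+M^i\cdot\dot\varphi^i=c_i^*(M^i-S_{k(s)})\dot\vartheta,
\end{equation}
and $S_{k(s)}\in\Gamma_s$. Thus $\Xi^n$ takes values in $\AA$.

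Theorem~\ref{thm:main} follows from Lemma~\ref{lem:fin} and the next result.

\begin{proposition}\label{prop:lim}
Assume \eqref{eq:trees}. For each $n$, let $\Xi^n$ be the interpolation of an equilibrium of the $n$th finite economy. Then a subsequence converges stably. Under the limit law, $\vartheta$ and the $X^i$ are the clock and the portfolios of an equilibrium with the properties stated in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
{\em Tightness.} By \eqref{eq:bounds} and Doob's inequality, the variables $\max_k|Z^i_k|$ are bounded in probability. Let $A$ be the event that $\min_kE[\underline g\,|\,\H^n_k]\le\varepsilon$. Stopping at the first such $k$ gives $E[\underline g1_A]\le\varepsilon$. Since $\underline g>0$, the probability of $A$ tends to zero with $\varepsilon$, uniformly in $n$. Thus $\max_k1/Y^i_k$ is bounded in probability as well.

The same then holds for $\max_k|M^i_k|$ and, by \eqref{eq:price}, for $\max_k|S_k|$. By construction, $\dot\vartheta+\sum_i|\dot\varphi^i|\le1$. Since $\bar c_i$ and $c_i^*$ are nonnegative, \eqref{eq:interp} gives
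\[
-M^i\cdot\dot\varphi^i\le\dot\beta^i\le-S_{k(s)}\cdot\dot\varphi^i.
\]
Hence the constants $\Lambda$ are bounded in probability.

The continuous paths are therefore tight by the Arzel\`a--Ascoli theorem. The $Z^i$ and the $\bar m^l$ are tight by optional sampling, \eqref{eq:bounds} and \cite{mz84}. Since $\AA$ is closed, the $\Xi^n$ are tight in $\AA$. We pass to a subsequence that converges stably to some $\bar P$.

\smallskip
{\em The filtration.} On $\Omega\times\AA$, let $(\G_s)$ be the usual augmentation of the filtration generated by $\vartheta$, $\Sigma$, the $X^i$, the $Z^i$ and the $\bar m^l$. Write $g^i:=\nabla U_i(X^i_L)$. Fix $s<r<L$, a constant $q>0$ and a bounded continuous function $\zeta\ge0$ of the restrictions of these paths to $[0,s]$.

In the $n$th economy, $\zeta$ is $\H^n_{k(s)}$-measurable. For small $\varepsilon>0$, Lemma~\ref{lem:kkt}, optional sampling and Jensen's inequality give, componentwise,
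\begin{gather*}
E[\zeta\,(g^i\wedge q)]\le E\Big[\frac\zeta\varepsilon\int_r^{r+\varepsilon}(Z^i_u\wedge q)\,du\Big]\le E\Big[\frac\zeta\varepsilon\int_s^{s+\varepsilon}(Z^i_u\wedge q)\,du\Big],\\
E[\zeta\xi_l]=E\Big[\frac\zeta\varepsilon\int_s^{s+\varepsilon}\bar m^l_u\,du\Big].
\end{gather*}
All the integrands are bounded and continuous on $\AA$, so the same relations hold under $\bar P$. Let $\varepsilon\downarrow0$.

The resulting relations extend to bounded nonnegative Borel functions $\zeta$ of the restricted paths, and these determine the values at all times before $s$. Replacing $s$ by $s'\downarrow s$ and using right-continuity, we extend them to all bounded $\G_s$-measurable $\zeta\ge0$. Letting $q\to\infty$ gives
\begin{equation}\label{eq:mart}
\bar E[Z^i_r\,|\,\G_s]\le Z^i_s,\qquad\bar E[g^i\,|\,\G_s]\le Z^i_s,\qquad\bar E[\xi_l\,|\,\G_s]=\bar m^l_s.
\end{equation}
Since the paths are constant on $[L-1,L]$, this holds for all $s\le r\le L$.

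\smallskip
{\em The information condition.} Let $G^l(\omega)$ be the compact set of the points $(t,m^l_t)$ and $(t,m^l_{t-})$, $t\in[0,T]$. The function
\[
f:=\int_0^L\mathop{\rm dist}\big((\vartheta_s,\bar m^l_s),G^l\big)\,ds+\int_{L-1}^L|\bar m^l_s-m^l_T|\,ds
\]
is nonnegative, measurable in $\omega$ and continuous on $\AA$. In the $n$th economy, $|\vartheta_s-r_{k(s)}|\le h$, and $k(s)=n$ on $[L-1,L]$. Thus $Ef(\cdot,\Xi^n)\to0$ by \eqref{eq:trees}, and $\bar Ef=0$ by \eqref{eq:stable}.

By right-continuity, \eqref{eq:info} holds for every $\xi_l$. If a sequence of the $\xi_l$ converges to $\xi$ in $L^1$, then Doob's inequality shows that both martingales converge uniformly in probability. Hence \eqref{eq:info} holds for all $\xi\in L^1$, and we have an extension in the sense of Definition~\ref{def:ext}.

\smallskip
{\em Optimality.} The process $\tilde S$ is predictable and the $M^i$ are c\`adl\`ag and adapted, so $S$ is optional. By Lemma~\ref{lem:price} and (i), $S$ is a price process, and the $X^i$ are bounded portfolios that clear the market and satisfy condition (a) of Theorem~\ref{thm:mp}. Condition (b) is contained in \eqref{eq:mart}.

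In the $n$th economy, \eqref{eq:cs} and the supermartingale property give
\[
E\Big[\frac1\varepsilon\int_0^\varepsilon Z^i_u\cdot a^i\,du+\int_0^LZ^i\cdot dX^i\Big]\le E[g^i\cdot X^i_L].
\]
By Lemma~\ref{lem:closed}, the integrand on the left is nonnegative and continuous on $\AA$. The one on the right is continuous and dominated by an integrable function of $\omega$. By \eqref{eq:stable}, the inequality persists under $\bar P$, and Fatou's lemma gives (c) as $\varepsilon\downarrow0$.

In particular, $Z^i_0$ is integrable, so $Z^i$ is a supermartingale by \eqref{eq:mart}. By Theorem~\ref{thm:mp}, every $X^i$ is optimal.
\end{proof}

\end{document}
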